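\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\artanh}{\mathop{\rm artanh}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cC}{{\mathcal C}}

\begin{document}

\begin{frontmatter}

\title{Converse of the Nishimori Inequality\\
in Models of Spin Glasses\\
and Error-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The overlap of finite-temperature decoding, or the average spin orientation
of the $\pm J$ model, is bounded in modulus by its value on the Nishimori
line. We prove that it obeys no other restriction. At every noise level,
any continuous function of the temperature that respects this bound is a
uniform limit of overlaps of systems with two-body interactions.
We also construct periodic lattices with ferromagnetic, antiferromagnetic
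and paramagnetic phases in prescribed parts of the phase diagram, although
all bonds are independent and have the same ferromagnetic bias.
This is possible everywhere below the Nishimori line and in a strip above it.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Gauge symmetry gives rigorous information on spin glasses that does not
depend on the lattice \cite{Nishimori81,Nishimori_OUP}.
Much of it has a second meaning in information theory, because decoding
a noisy message is a problem in the statistical mechanics of an Ising spin
glass \cite{Sourlas89}.
A central example concerns the overlap $M$ of the decoded and the original
messages, which in magnetic language is the average sign of the local
magnetization. It is largest when the decoding temperature lies on the
Nishimori line \cite{Rujan93,Nishimori93,Sourlas94,Iba}.

Nishimori \cite{source} drew a physical picture from this inequality.
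On cooling, $M$ should grow until the line is reached and fall afterwards,
while the magnetization $m$ should stay monotonic.
The magnetization should exceed the spin glass order parameter $q$ above
the line and be smaller than $q$ below it; see also \cite{Nishimori02}.
It is natural to ask how much of this picture is as general as the inequality.

Later work gives only partial answers.
Analogues of the Griffiths inequalities hold on the line \cite{MNC,Kitatani},
and weaker or more special statements are known away from it \cite{CU,OO}.
Individual spins of a given sample can change sign with the temperature
\cite{Chancellor}.
The result closest to ours is due to Pei \cite{Pei}.
He gave a computer-assisted proof that one decorated square lattice of
maximum degree four, at one value of the disorder, is ferromagnetic around
the Nishimori temperature and paramagnetic below about half of it.
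Repeated transitions on decorated lattices with non-random competing bonds
are much older \cite{Syozi}.

The purpose of this paper is to determine all continuous curves that the
overlap can approach. The answer is that the Nishimori inequality is the only
restriction, on the entire temperature axis.
We then show that long-range order is almost as free.
Wherever the inequality $m\ge q$ fails for a single pair of spins in a single
finite graph, the phase of a periodic lattice can be chosen at will among
ferromagnetic, antiferromagnetic and paramagnetic.
The proofs need no numerical input.

Section 2 treats the overlap and section 3 the phase diagram.
Section 4 collects the conclusions and the questions left open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overlap of error-correcting codes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{System and its overlap}

We work with the Hamiltonian
\begin{equation}
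  H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j
\end{equation}
on a finite simple graph $G$. The bonds are independent, with $J_{ij}=1$ with
probability $p\in(1/2,1)$ and $J_{ij}=-1$ otherwise.
Thermal and configurational averages are written $\langle\cdots\rangle$ and
$[\cdots]$. The Nishimori line is $\beta=\beta_p$, where
$e^{2\beta_p}=p/(1-p)$. The words above and below refer to the temperature
$1/\beta$. We put
\begin{equation}
  \theta=\tanh\beta,\qquad \theta_p=\tanh\beta_p=2p-1,
\end{equation}
and similarly $\theta_1=\tanh\beta_1$, $\theta_2=\tanh\beta_2$.

One spin $S_0$ is fixed to $1$ to remove the inversion symmetry.
The other $N$ spins are the bits of a message, and the bonds are the output
of a binary symmetric channel with error probability $1-p$, written in the
ferromagnetic gauge. The overlap is
\begin{equation}
  M_G(\beta,p)=\frac1N\sum_{i=1}^N\left[\sgn\langle S_i\rangle_\beta\right],
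\end{equation}
with $\sgn0=0$. Its limit as $\beta\to\infty$ describes ground-state decoding.
A gauge transformation gives
$[\sgn\langle S_i\rangle_\beta]
=[\langle S_i\rangle_{\beta_p}\sgn\langle S_i\rangle_\beta]$,
and hence the Nishimori inequality \cite{Nishimori93,source}
\begin{equation}
  |M_G(\beta,p)|\le M_G(\beta_p,p).
  \label{NI}
\end{equation}
Our main result is its converse.

\medskip\noindent{\bf Theorem 1.}
{\it Fix $p\in(1/2,1)$ and let $g:[0,\infty]\to[-1,1]$ be continuous.
There is a sequence of graphs along which
\begin{equation}
  \sup_{\beta>0}|M_G(\beta,p)-g(\beta)|\to0
\end{equation}
if and only if $|g(\beta)|\le g(\beta_p)$ for all $\beta$.}
\medskip

The overlap can therefore have any number of maxima on either side of the
line. It can also exceed $1-\varepsilon$ at $\beta_p$ and lie below
$-1+\varepsilon$ whenever $|\beta-\beta_p|\ge\varepsilon$.
Such a code is decoded almost perfectly at the Nishimori temperature, whereas
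a slightly warmer or colder decoder, or the ground-state decoder, gets almost
every bit wrong. Since (\ref{NI}) holds for many-body interactions too,
allowing them would produce no further curves.

Necessity is (\ref{NI}). The rest of this section proves sufficiency.

\subsection{Effective couplings}

A {\it network} is a finite simple graph with two marked sites $x$ and $y$,
its terminals. Summation over the other spins leaves a weight proportional to
$e^{KS_xS_y}$. We call $K$ the coupling of the network and write
$t=\tanh K=\langle S_xS_y\rangle$.
Different copies of a network always carry independent bonds.
We shall build reliable networks by composing unreliable ones, in the spirit
of Moore and Shannon \cite{MS}.

When networks are joined in parallel their couplings add.
When they are joined in series the values of $t$, and so the signs, multiply.
In the latter case
\begin{equation}
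  K=\frac12\log\frac{\cosh(K_1+K_2)}{\cosh(K_1-K_2)},\qquad
  |K-K_1*K_2|\le\frac12\log2,
  \label{series}
\end{equation}
where
\begin{equation}
  a*b=\sgn(ab)\min(|a|,|b|)=\frac{|a+b|-|a-b|}{2}
\end{equation}
is 1-Lipschitz in each argument. We also have $|K|\le\min(|K_1|,|K_2|)$ and
$e^{-2|K|}\le e^{-2|K_1|}+e^{-2|K_2|}$.

The {\it bundle} $B(n,\ell)$ consists of $n$ parallel paths of $\ell\ge2$ bonds.
Its coupling is
\begin{equation}
  K=a_\ell X,\qquad a_\ell=\artanh\theta^\ell,
\end{equation}
where $X$ is a sum of $n$ independent signs of mean $\theta_p^\ell$.
The variable $X$ does not depend on $\beta$, which will make our estimates
uniform in the temperature. We note that $a_\ell\le\beta$ and
\begin{equation}
  \theta^\ell\le a_\ell\le\frac{\theta^\ell}{1-\theta^{2\ell}},\qquad
  \frac{\beta}{a_\ell}\le1+\theta^{-\ell}\log(2\ell).
  \label{al}
\end{equation}
The last bound follows from
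$e^{2a_\ell}\ge1/(\ell(1-\theta))\ge e^{2\beta}/(2\ell)$.

The {\it bridge} has two further sites $u$ and $v$.
Networks with couplings $F_1,F_2,F_3$ are placed on $xu,uv,vy$, and networks
with couplings $R_1,R_2$ on $xv,uy$.
With $f_i=\tanh F_i$ and $r_j=\tanh R_j$, the high-temperature expansion gives
exactly
\begin{equation}
  t=\frac{f_1f_2f_3+r_1f_3+f_1r_2+r_1f_2r_2}
         {1+f_1f_2r_1+f_2f_3r_2+f_1f_3r_1r_2},
  \label{bridge}
\end{equation}
with a positive denominator.
Suppose that $|R_1|$ and $|R_2|$ are at least $|F_1|+|F_2|+|F_3|$, and let
$\xi_j=\sgn R_j$. The largest of the four terms in the sum over $S_u,S_v$ then
has $S_v=\xi_1S_x$ and $S_u=\xi_2S_y$, so that
\begin{equation}
  |K-(\xi_2F_1+\xi_1\xi_2F_2+\xi_1F_3)|\le\log2 .
  \label{strong}
\end{equation}
Both (\ref{bridge}) and (\ref{strong}) will be tuned to the expression
$\xi_1+\xi_2+\xi_1\xi_2$. Its coefficients are positive, yet it equals $-1$
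unless both signs are positive.

\subsection{Sign reversal below the Nishimori line}
\label{cold}

{\it Let $\beta_p<\beta_1<\beta_2$ and $\varepsilon>0$. There is a network such
that, with probability at least $1-\varepsilon$, $K>0$ for all $\beta\le\beta_1$
and $K<0$ for all $\beta\ge\beta_2$.}

Let $F_i=a_2X_i$, $i=1,\dots,4$, be the couplings of four copies of $B(n,2)$.
Let $W$ be a bridge with arms $F_1,F_2,F_3,R_1,R_2$, in series with $F_4$. Put
\begin{equation}
  b=n\theta_p^2a_2,\qquad \zeta=\sgn(\xi_1+\xi_2+\xi_1\xi_2).
\end{equation}
If $|X_i/(n\theta_p^2)-1|\le\delta$ for all $i$ and $|R_1|,|R_2|\ge3n\beta$,
then (\ref{series}) and (\ref{strong}) yield
\begin{equation}
  |K_W-b\zeta|\le4\delta b+2 .
  \label{W}
\end{equation}
For independent unbiased signs $\xi_1,\xi_2$ we have $[\zeta]=-1/2$.

For $R_1$ and $R_2$ we use long paths, which are weak at $\beta_p$ and freeze on
cooling, as in \cite{Pei}. Choose $\theta_*\in(\theta_1,\theta_2)$ and take
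copies of $B(\lceil\theta_*^{-2\ell}\rceil,\ell)$.
Because $\theta_p<\theta_*$, the mean of $\theta_*^\ell X$ vanishes as
$\ell\to\infty$, and $\theta_*^\ell X$ converges in law to a standard Gaussian.
Thus the signs $\xi_j$ become unbiased. By (\ref{al}),
\begin{equation}
  \sup_{\beta\le\beta_1}\frac{|R_j|}{\theta^6}\to0,\qquad
  \inf_{\beta\ge\beta_2}\frac{|R_j|}{\beta}\to\infty
  \label{R}
\end{equation}
in probability.

Now join $k$ copies of $W$ in parallel, set $\delta=1/32$, and choose the
parameters in the following order.
Take $k$ so large that, for unbiased signs, the mean of the $k$ values of
$\zeta$ is below $-1/4$ with probability at least $1-\varepsilon/3$.
Take $n$ so large that $b\ge16$ at $\beta_2$ and that the conditions on all the
$X_i$ hold with probability at least $1-\varepsilon/3$.
Finally take $\ell$ large. Then with probability at least $1-\varepsilon$ both
events occur, and every $R_j$ obeys $|R_j|<\theta^6/3$ for $\beta\le\beta_1$
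and $|R_j|\ge3n\beta$ for $\beta\ge\beta_2$.

For $\beta\ge\beta_2$ the error in (\ref{W}) is at most $b/4$, so the total
coupling is negative. For $\beta\le\beta_1$ we use $X_i\ge1$, which gives
$f_i\ge\theta^2$. The numerator of (\ref{bridge}) is then positive, so each copy
of $W$ has a positive coupling. This proves the statement.

\subsection{Sign reversal above the Nishimori line}
\label{hot}

{\it Let $0<\beta_1<\beta_2<\beta_p$ and $\varepsilon>0$. There is a network
such that, with probability at least $1-\varepsilon$, $K<0$ for all
$\beta\le\beta_1$ and $K>0$ for all $\beta\ge\beta_2$.}

A different mechanism is needed here, since above the line a bundle of long
paths cannot be strong and have a random sign. What it can provide is a
coupling that is almost non-random.
Choose $\theta_*\in(\theta_1,\theta_2)$ and put $\lambda=\theta/\theta_*$.
For a monomial $s=C\theta^j$, with $C>0$ and an integer $j\ge0$, define
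\begin{equation}
  D_k(s)=B\bigl(\lceil C\theta_*^{-k}\theta_p^{-j-k}\rceil,\ j+k\bigr).
\end{equation}
As $k\to\infty$ its variable $X$ has mean asymptotic to $C\theta_*^{-k}$.
The ratio of the variance to the squared mean is at most
$C^{-1}\theta_p^{-j}(\theta_*/\theta_p)^k$, which tends to zero.
It follows from (\ref{al}) that, in probability,
\begin{equation}
  \sup_{\beta\le\beta_1}\left|\frac{K}{s\lambda^k}-1\right|\to0,\qquad
  \inf_{\beta\ge\beta_2}\frac K\beta\to\infty .
  \label{D}
\end{equation}
The first limit also holds with $t$ in place of $K$, because $s\lambda^k\to0$
uniformly for $\beta\le\beta_1$.

We claim that for every integer $d\ge0$ and every $\delta>0$ there are a
network, a monomial $s$, and $2^d$ distinct bonds $J_1,\dots,J_{2^d}$ of the
network such that
\begin{equation}
  \sup_{\beta\le\beta_1}\left|\frac ts-z\right|\le\delta,\qquad
  z=\prod_{i=1}^{2^d}(1+J_i)-1,
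  \label{z}
\end{equation}
with probability at least $1-\delta$.
For $d=0$ take a single bond and $s=\theta$.
To pass from $d$ to $d+1$, take two copies of a network satisfying (\ref{z})
with accuracy $\delta'$, and call their variables $z'$ and $z''$.
Use them as the arms $R_1,R_2$ of a bridge.
Use $D_k(s)$ for $F_1$ and $F_3$, and $D_k(1)$ for $F_2$.
As $k\to\infty$ the denominator of (\ref{bridge}) tends to one, and $f_1f_2f_3$
is of order $s^2\lambda^{3k}$. Hence
\begin{equation}
  \frac{t}{s^2\lambda^k}
  =\frac{r_1}s+\frac{r_2}s+\frac{r_1}s\,\frac{r_2}s+o(1)
\end{equation}
in probability, uniformly for $\beta\le\beta_1$, on the event that both copies
satisfy (\ref{z}). The factor $s^2\lambda^k$ is again a monomial, and
$z'+z''+z'z''=(1+z')(1+z'')-1$. Since $z'$ and $z''$ are bounded, the claim
follows by taking $\delta'$ small and then $k$ large.

A single negative bond among the $J_i$ makes $z=-1$, so this value has
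probability $1-p^{2^d}$. For large $d$ and small $\delta$ we obtain a network
with $K\le-s/2$ for all $\beta\le\beta_1$, with probability at least
$1-\varepsilon/2$. At every temperature its $|K|/\beta$ is at most its number of
bonds. Add one more copy of $D_k(s)$ in parallel, with $k$ large.
By (\ref{D}), with probability at least $1-\varepsilon/2$, the added coupling is
less than $s/2$ for $\beta\le\beta_1$ and dominates for $\beta\ge\beta_2$.
This proves the statement.

\subsection{Average over sites}
\label{sites}

The overlap counts all sites, whereas we have controlled only the terminals.
The next statement closes this gap.

{\it Every convex combination of functions $[\sgn K]$ of networks is a limit of
overlaps $M_G$, uniformly for $\beta>0$ and for $p$ in a compact subset of
$(1/2,1)$.}

Consider the complete bipartite graph with $k$ hubs and $n$ leaves.
We first show that, if $k$ is large and then $n$ is large, two given leaves
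$y,i$ satisfy
\begin{equation}
  {\rm Prob}\{\langle S_yS_i\rangle>0\}\ge1-\varepsilon
  \label{leaf}
\end{equation}
for all the values of $\beta$ and $p$ in question.
Let $\tau\in\{\pm1\}^k$ be the hub spins and let $J_j\in\{\pm1\}^k$ be the bonds
of leaf $j$. The correlation has the sign of
\begin{equation}
  \sum_\tau\pi(\tau)\sinh(\beta J_y\cdot\tau)\sinh(\beta J_i\cdot\tau),\qquad
  \pi(\tau)\propto\prod_{j\ne y,i}\cosh(\beta J_j\cdot\tau),
  \label{hubs}
\end{equation}
where $\pi$ is normalized.
Let ${\bf 1}=(1,\dots,1)$, and let $E$ be the event that $J_y\cdot{\bf 1}$,
$J_i\cdot{\bf 1}$ and $J_y\cdot J_i$ are all positive.
Fix $k$ so that $E$ has probability at least $1-\varepsilon/2$.
It suffices to prove that (\ref{hubs}) is positive on $E$, apart from an event
of vanishing probability, along any sequence with $n\to\infty$, $p$ convergent
and $n\beta^2\to\alpha\in[0,\infty]$.

If $\alpha$ is finite, then $\beta\to0$. By the law of large numbers $\pi$
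converges in probability to the ferromagnetic measure proportional to
$\exp\{\alpha\theta_p^2({\bf 1}\cdot\tau)^2/2\}$.
In this measure any two hubs have the same correlation $\rho\in[0,1]$.
The sum (\ref{hubs}), divided by $\beta^2$, therefore approaches
$(1-\rho)J_y\cdot J_i+\rho(J_y\cdot{\bf 1})(J_i\cdot{\bf 1})$, which is at least
one on $E$.

If $\alpha=\infty$, fix $\tau\ne\pm{\bf 1}$. Let $A_j$ and $B_j$ be the sums of
the bonds from leaf $j$ to the hubs with spin $1$ and $-1$, respectively. Then
\begin{equation}
  \log\frac{\pi({\bf 1})}{\pi(\tau)}=\sum_{j\ne y,i}Y_j,\qquad
  Y_j=2\artanh(\tanh\beta A_j\,\tanh\beta B_j).
\end{equation}
Given their moduli, $A_j$ and $B_j$ have independent signs with means
$\tanh\beta_p|A_j|$ and $\tanh\beta_p|B_j|$. Both are non-zero with probability
at least $p^k$, so $[Y_j]\ge2p^k\theta_p^2a_2$.
Also $|Y_j|/a_2$ is bounded uniformly in $\beta$, as one sees from its limits at
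$\beta=0$ and $\beta=\infty$.
By Chebyshev's inequality, $\pi(\tau)\le e^{-cna_2}\pi({\bf 1})$ with probability
tending to one, for a constant $c>0$.
On $E$ the terms $\tau=\pm{\bf 1}$ of (\ref{hubs}) are at least
$\pi({\bf 1})\sinh^2\beta$. Each other term is at most
$k^2e^{2k\beta-cna_2}$ times this in modulus.
That factor vanishes because $a_2$ is at least a constant times
$\min(\beta,\beta^2)$. This proves (\ref{leaf}).

Now take a finite list of networks, with repetitions to approximate the desired
weights. Identify all their terminals $x$ with the site $0$.
Attach to each terminal $y$ its own copy of the bipartite graph, with $y$ as one
of the leaves. For any other leaf $i$ of that copy,
$\sgn\langle S_i\rangle=\sgn K\,\sgn\langle S_yS_i\rangle$.
As $n\to\infty$ almost all sites are leaves, shared equally among the networks,
and the statement follows from (\ref{leaf}).

\subsection{Proof of the converse}

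Let $\gamma=g(\beta_p)$. A path of $\ell$ bonds has $[\sgn K]=\theta_p^\ell$, so
it approximates the zero function. This settles the case $\gamma=0$.
For $\gamma>0$, section \ref{sites} shows that it is enough to approximate
$g/\gamma$ by an average of functions $[\sgn K]$.

Choose a polynomial $h(\theta)$ with $h(\theta_p)=1$ and
$|h-g/\gamma|\le\varepsilon$ on $[0,1]$. For $n\ge1/\varepsilon$ introduce the
levels $u_j=-1+(2j-1)/n$, $j=1,\dots,n$. Then
\begin{equation}
  \Bigl|\frac1n\sum_{j=1}^n\sgn(h-u_j)-\frac g\gamma\Bigr|\le2\varepsilon .
  \label{levels}
\end{equation}
Each $h-u_j$ is positive at $\theta_p$ and has finitely many zeros, and
different $j$ have no zero in common. Surround all the zeros in $(0,1)$ by
disjoint closed intervals inside $(0,1)$ that avoid $\theta_p$.

For each interval in which $h-u_j$ changes sign, take the network of section
\ref{cold} or \ref{hot}. Join these networks in series, or use a large bundle if
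there is no change of sign. We obtain a network whose coupling $K_j$ has the
sign of $h-u_j$ outside the intervals belonging to $j$, with probability at
least $1-\varepsilon$. Any temperature lies in an interval of at most one $j$.
Therefore $n^{-1}\sum_j[\sgn K_j]$ is within $6\varepsilon$ of $g/\gamma$ for all
$\beta>0$. Theorem 1 is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Phase structure of spin glasses}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The overlap ignores the size of the local magnetization, and the negative
couplings of section \ref{hot} are very weak. We now ask where sign reversal
can be made strong enough to change the long-range order.

\subsection{Prescribed phases}

On the Nishimori line every network satisfies $[t]=[t^2]$, which is the identity
$m=q$ for a pair of spins. In the phase diagram $\beta>0$, $1/2<p<1$, define
\begin{equation}
  \cU=\{(\beta,p):\ [t]<[t^2]\ \mbox{for at least one network}\}.
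\end{equation}
This set is open and does not meet the line.
Let $\mathbb Z^2[\Gamma]$ be the square lattice with each bond replaced by a copy
of the network $\Gamma$. It is a periodic graph of bounded degree.

\medskip\noindent{\bf Theorem 2.}
{\it Let $\cF,\cA,\cP$ be disjoint compact subsets of the phase diagram with
$\cA\cup\cP\subset\cU$, and let $\varepsilon>0$. There is a network $\Gamma$ with
the following property. In every square box of $\mathbb Z^2[\Gamma]$ with free
boundaries, any two sites $x,y\in\mathbb Z^2$ at distance $r=\|x-y\|_1\ge1$
satisfy
\begin{equation}
\begin{aligned}
  \left[\langle S_xS_y\rangle\right]&\ge1-\varepsilon&&\mbox{on }\cF,\\
  (-1)^r\left[\langle S_xS_y\rangle\right]&\ge1-\varepsilon&&\mbox{on }\cA,\\
  \left[|\langle S_xS_y\rangle|\right]&\le\varepsilon^r&&\mbox{on }\cP.
\end{aligned}
\label{phases}
\end{equation}
For each $p$ there is $\eta_p>0$ such that $\cU$ contains the three regions
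\begin{equation}
  \beta>\beta_p,\qquad \beta_p-\eta_p<\beta<\beta_p,\qquad
  \frac{\beta_p}2+\frac34\log2\le\beta<\beta_p .
  \label{regions}
\end{equation}
If $\cA\cup\cP$ lies in their union, the lattice can be taken planar.}
\medskip

The condition on $\cA$ cannot be relaxed. Outside $\cU$ every graph obeys
$[\langle S_xS_y\rangle]\ge[\langle S_xS_y\rangle^2]\ge0$.
Thus $\cU$ is exactly the set where the first Griffiths inequality
$[\langle S_xS_y\rangle]\ge0$ fails on some graph, and exactly the set where some
periodic lattice is an antiferromagnet.

For any $p$, cooling can now take the system through any finite sequence of the
three phases, arbitrarily close to the line and on either side of it.
In particular $m$ need not be monotonic. On $\cA$ the sites of $\mathbb Z^2$ have
a uniform magnetization near zero and $q$ near one, so $m>q$ need not hold above
the line.

\subsection{Extent of the region}
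\label{extent}

We begin with (\ref{regions}). For $\beta>\beta_p$ a single bond has
$[t]=\theta\theta_p<\theta^2=[t^2]$.

Let $\beta<\beta_p$ and $c>0$. The bundle
$B(\lceil c(\theta\theta_p)^{-\ell}\rceil,\ell)$ has a coupling whose mean tends
to $c$ and whose variance is $O((\theta/\theta_p)^\ell)$.
We may add it in parallel to any network. It is thus enough to find a network
and a constant $c>0$ with
\begin{equation}
  [\phi(K+c)]<0,\qquad \phi(x)=\tanh x\,(1-\tanh x).
  \label{shift}
\end{equation}

In the third region $e^{4\beta}\ge8e^{2\beta_p}>8e^{2\beta}$, so
$c=\beta-\frac12\log3$ is positive. For a single bond, the bound
$\phi(x)<2e^{-2x}$ and the value $\phi(-\frac12\log3)=-3/4$ give
\begin{equation}
  [\phi(K+c)]<6p\,e^{-4\beta}-\frac34(1-p)\le0 .
\end{equation}

For the second region consider $B(2n,2)$ at $\beta=\beta_p$, and write
$a=a_2(\beta_p)$. The sign of each path has mean $\tanh a$, so the probability of
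$K=2ja$ is proportional to $\binom{2n}{n+j}e^{2ja}$.
Note that $e^x\phi(x)=\psi(x)$, where $\psi(x)=\sinh x/\cosh^2x$.
Hence $[\phi(K+c)]$ is a positive multiple of
\begin{equation}
  \sum_j\frac{\binom{2n}{n+j}}{\binom{2n}{n}}\,\psi(2ja+c)
  \ \longrightarrow\ \Psi(c)=\sum_{j\in\mathbb Z}\psi(2ja+c)
  \qquad(n\to\infty),
\end{equation}
by dominated convergence. The function $\Psi$ is odd and has period $2a$.
It is not identically zero, because the Fourier transform of $\psi=-(1/\cosh)'$
has modulus $\pi|\kappa|/\cosh(\pi\kappa/2)$, which is non-zero at
$\kappa=\pi/a$. So $\Psi(c)<0$ for some $c\in(0,2a)$, and (\ref{shift}) holds at
$\beta_p$ for large $n$. With $n$ and $c$ fixed, it continues to hold for
slightly smaller $\beta$. This proves (\ref{regions}).

All these networks are planar with both terminals on the outer face.
Series, parallel and bridge compositions preserve this property, and we use no
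other operations below. This accounts for the last sentence of Theorem 2.

\subsection{Sign of the average coupling}
\label{cone}

{\it Let $\Omega_-$ and $\Omega_+$ be disjoint compact subsets of the phase
diagram with $\Omega_-\subset\cU$. There is a network with $[K]<0$ on $\Omega_-$
and $[K]>0$ on $\Omega_+$.}

Put $\Omega=\Omega_-\cup\Omega_+$. We may assume that both sets are non-empty.
Let $\cC$ be the uniform closure on $\Omega$ of the positive multiples of the
functions $[K]$, taken over networks with non-adjacent terminals.
If $\lceil n\alpha\rceil$ copies of a network are joined in parallel, the total
coupling divided by $n$ converges to $\alpha[K]$ in mean square, uniformly on
$\Omega$. Joining two such assemblies in parallel or in series, and using
(\ref{series}), we see that $\cC$ is a convex cone closed under the operation $*$.
It contains the positive functions
\begin{equation}
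  \mu_\ell=\theta_p^\ell a_\ell
  =(\theta\theta_p)^\ell\Bigl(1+\frac{\theta^{2\ell}}3
   +\frac{\theta^{4\ell}}5+\cdots\Bigr),\qquad \ell\ge2,
  \label{mu}
\end{equation}
and we write $\mu=\mu_2$. It suffices to find an element of $\cC$ with the
required strict signs. We do this for one point, then for two, and then for all.

{\it One point.}
Let $\omega\in\Omega_-$, and take a network with $[t]<[t^2]=v$ at $\omega$.
If $[t]<0$, put it in series with a path of $\ell$ bonds.
The average coupling is $(\theta\theta_p)^\ell([t]+o(1))$, which is negative for
large $\ell$.

Otherwise let $t_0<1$ be the largest value of $|t|$ and put
$\alpha=\max([t],t_0v)<v$. Since $\artanh x=x+O(|x|^3)$, a series of $\ell$ copies
has a coupling with mean $O(\alpha^\ell)$ and variance $v^\ell(1+o(1))$.
Choose $w\in(\alpha^2/v,v)$ and join $\lceil w^{-\ell}\rceil$ such chains in
parallel. The resulting coupling $R$ is a sum of uniformly bounded independent
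terms. Its variance diverges like $(v/w)^\ell$, and the ratio of its squared mean
to its variance is $O((\alpha^2/(vw))^\ell)$.
By the central limit theorem, $|R|\to\infty$ in probability and the sign of $R$
becomes unbiased. Use two copies of this network as $R_1,R_2$ in the network $W$
of section \ref{cold}. We have $|K_W|\le b/\theta_p^2$, so (\ref{W}) gives
$[K_W]/b\to-1/2$ as $\ell\to\infty$ and then $n\to\infty$.
In both cases we have found $f_0\in\cC$ with $f_0(\omega)<0$.

{\it Two points.}
Let $\omega'$ be any other point of $\Omega$. We want $f\in\cC$ with
$f(\omega)<0<f(\omega')$. If $f_0(\omega')\ge0$, add a small multiple of $\mu$ to
$f_0$. If $f_0(\omega')<0$, then $(Lf_0)*\mu_\ell$ equals $-\mu_\ell$ at both
points for large $L$. The pairs $(f(\omega),f(\omega'))$ with $f\in\cC$ then
include the linear span of the pairs $(\mu_\ell(\omega),\mu_\ell(\omega'))$.
This span is the whole plane unless $\mu_\ell(\omega)/\mu_\ell(\omega')$ is
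independent of $\ell$. In that case (\ref{mu}) shows, as $\ell\to\infty$, that
$\theta\theta_p$ is the same at both points and that the ratio is one.
Then $\theta$ is the same too, contrary to $\omega\ne\omega'$.

{\it All points.}
We use the covering argument from the lattice form of the Stone--Weierstrass
theorem. For each $\omega\in\Omega_-$, compactness of $\Omega_+$ gives finitely
many elements of $\cC$ whose maximum is negative at $\omega$ and positive on
$\Omega_+$. Compactness of $\Omega_-$ then gives a finite family
$f_{ij}\in\cC$, with $k$ members say, and $\delta>0$ such that
\begin{equation}
  \Phi=\min_i\max_j\frac{f_{ij}}\mu
\end{equation}
is below $-\delta$ on $\Omega_-$ and above $\delta$ on $\Omega_+$.

We do not know that $\cC$ is closed under maxima and minima. It is, however,
closed under
\begin{equation}
  f\vee f'=(f+f'+\mu)*\mu,\qquad f\wedge f'=f*f'*(f\vee f').
\end{equation}
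These functions are bounded by $\mu$ in modulus. They equal the maximum and the
minimum at any point where $f,f'\in\{\pm\mu\}$.
Choose $2k+1$ distinct numbers $u\in(0,\delta)$, and $L$ so large that their
spacings exceed $2/L$. Define
\begin{equation}
  \Phi_u=\bigwedge_i\bigvee_j\ \bigl(L(f_{ij}+u\mu)\bigr)*\mu\ \in\ \cC .
\end{equation}
At a given point, each $f_{ij}$ satisfies $|f_{ij}/\mu+u|<1/L$ for at most one
$u$. For at least $k+1$ values of $u$, all the inputs of $\Phi_u$ are therefore
$\pm\mu$, and $\Phi_u=\mu\sgn(\Phi+u)=\mu\sgn\Phi$.
For the remaining values $|\Phi_u|\le\mu$.
So $\sum_u\Phi_u$ has the sign of $\Phi$ throughout $\Omega$, which proves the
statement.

\subsection{Decorated square lattice}

We can now prove (\ref{phases}). All estimates below are uniform on the compact
sets concerned, and $c,C$ denote positive constants.
By section \ref{cone} there is a network $\Gamma_1$ whose average coupling is
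positive on $\cF$ and negative on $\cA$. There is also a network $\Gamma_2$ whose
average coupling is positive on $\cF\cup\cA$ and negative on $\cP$.

We first build a switch. Join $n^2$ copies of $\Gamma_2$ in parallel, put the
result in series with a bundle $B(n,2)$ of coupling $F$, and add in parallel a
second bundle $B(n,2)$ of coupling $F'$.
The network $\Gamma$ is the series of $n^2$ switches and one further element,
made of $n$ parallel copies of $\Gamma_1$.

By Hoeffding's inequality, outside an event of probability $O(n^2e^{-cn})$, every
bundle has a coupling between $cn$ and $Cn$. Outside the same event the
assemblies of $\Gamma_1$ and $\Gamma_2$ have the prescribed signs, with moduli at
least $cn$ and $cn^2$, on the sets where these signs were prescribed.
By (\ref{series}), a switch then has coupling $F'+F+o(1)$ on $\cF\cup\cA$ and
$F'-F+o(1)$ on $\cP$.

Consider $\cP$. The variables $F$ and $F'$ are independent, have the same law and
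take $n+1$ values, so they coincide with probability at least $1/(n+1)$.
With probability tending to one this happens in one of the $n^2$ switches.
Hence $[|t_\Gamma|]\to0$.
Summing over the interiors of the networks leaves an Ising model on a box of
$\mathbb Z^2$ with independent couplings $K_e$.
The modulus of its correlation is at most the correlation of the ferromagnet with
couplings $|K_e|$ \cite{Ginibre}. That correlation is at most the sum of
$\prod_e\tanh|K_e|$ over self-avoiding paths from $x$ to $y$ \cite{Fisher}.
Thus $[|\langle S_xS_y\rangle|]\le\sum_{k\ge r}(4[|t_\Gamma|])^k\le\varepsilon^r$
for large $n$.

Consider $\cF$. Outside the exceptional event,
$K_\Gamma\ge cn-\frac12\log(n^2+1)$. We always have $|K_\Gamma|\le Cn$, because of
the element made from $\Gamma_1$. Therefore
\begin{equation}
  \kappa_n=\bigl[e^{-K_\Gamma/\sqrt n}\bigr]\to0 .
\end{equation}
We apply the Peierls argument for random bonds \cite{HM}.
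If $S_x\ne S_y$, some minimal cut $\Lambda$ separating $x$ from $y$ has opposite
spins across all its bonds. Reversing the spins on one side shows that the thermal
probability of this event, for a given cut, is at most
\begin{equation}
  \min\Bigl(1,e^{-2\sum_{e\in\Lambda}K_e}\Bigr)
  \le e^{-\sum_{e\in\Lambda}K_e/\sqrt n}.
\end{equation}
The average of the right hand side is $\kappa_n^{|\Lambda|}$.
A minimal cut of $k$ bonds in a square box is a dual circuit or a dual path with
both ends on the boundary. Either $k$ is at least the side of the box, or the cut
isolates a region of diameter $O(k)$ containing $x$ or $y$.
In both cases it passes within distance $O(k)$ of $x$ or $y$, so there are at most
$C^k$ such cuts. It follows that
$1-[\langle S_xS_y\rangle]\le2\sum_{k\ge1}(C\kappa_n)^k\le\varepsilon$ for large $n$.

On $\cA$ the same argument applies after the spins of one sublattice are reversed.
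Theorem 2 is proved.

\subsection{Dependence on the noise level}

Section \ref{cone} also determines the overlap as a function of both parameters.
Only one new restriction appears: the optimal decoder cannot benefit from
additional noise.

\medskip\noindent{\bf Theorem 3.}
{\it Let $\Omega$ be a compact subset of the union of $\cU$ and the Nishimori line,
which contains $(\beta_p,p)$ whenever it contains $(\beta,p)$.
A continuous function $g:\Omega\to[-1,1]$ is a uniform limit of overlaps $M_G$ if
and only if $|g(\beta,p)|\le g(\beta_p,p)$ and $g(\beta_p,p)$ is non-decreasing
in $p$.}
\medskip

Monotonicity is necessary because a receiver can simulate a noisier channel by
flipping bits at random, and no decoder has a larger overlap than the one on the
line \cite{Sourlas94,Iba}.

For sufficiency, replace $g$ by $(1-\varepsilon)g+\varepsilon$, so that
$\gamma(p)=g(\beta_p,p)$ is positive. Then $h=g/\gamma$ is continuous, satisfies
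$|h|\le1$, and equals one on the line.
Take the levels $u_j$ of (\ref{levels}) and $\delta=1/(2n)$.
Apply section \ref{cone} to $\{h\le u_j-\delta\}\subset\cU$ and
$\{h\ge u_j+\delta\}$, and join many copies in parallel.
This gives a network with $[\sgn K]$ close to $\sgn(h-u_j)$ on both sets.
Each point of $\Omega$ is missed for at most one $j$, so the average over $j$
approximates $h$.

To approximate $\gamma$, note that for odd $k$ the coupling of $B(k,2)$ is negative
with probability $\epsilon_k(p)=e^{-kI(p)+o(k)}$, where
$I(p)=-\frac12\log(1-\theta_p^4)$ is strictly increasing.
A series of $L=\lceil e^{kI(p_0)}\rceil$ such bundles has
$[\sgn K]=(1-2\epsilon_k(p))^L$ at every temperature.
This tends to one for $p>p_0$ and to zero for $p<p_0$, and by monotonicity the
convergence is uniform away from $p_0$.
Since $\gamma$ is continuous and non-decreasing, averages of such steps with
distinct values of $p_0$ approximate it uniformly.

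Join each network used for $h$ in series with each network used for $\gamma$.
The average of $[\sgn K]$ over these pairs approximates $h\gamma=g$, and section
\ref{sites} completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}
%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the Nishimori inequality describes completely the continuous
curves that the overlap of the $\pm J$ model can approach.
This holds at every noise level and from zero to infinite temperature.
Below the Nishimori line and in a strip above it, the dependence on the noise
level is restricted further only by monotonicity along the line.
In the same region a planar periodic lattice can have any prescribed arrangement
of ferromagnetic, antiferromagnetic and paramagnetic phases on disjoint compact
sets.

A single maximum of $M$, a monotonic magnetization, and the inequality $m>q$ above
the line are therefore not consequences of gauge symmetry.
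They may still be true on particular lattices. Our graphs have large unit cells and
large degrees, and we make no claim about hypercubic lattices.
We have also not located the high-temperature boundary of $\cU$, if there is one.
By (\ref{regions}), $\cU$ extends to almost twice the Nishimori temperature when
$p$ is close to one. Whether $m\ge q$ holds on all graphs at sufficiently high
temperature remains open.

\begin{thebibliography}{99}

\bibitem{Nishimori81}
H. Nishimori, Prog. Theor. Phys. 66 (1981) 1169.

\bibitem{Nishimori_OUP}
H. Nishimori, Statistical Physics of Spin Glasses and Information Processing:
An Introduction, Oxford University Press, Oxford, 2001.

\bibitem{Sourlas89}
N. Sourlas, Nature 339 (1989) 693.

\bibitem{Rujan93}
P. Ruj\'an, Phys. Rev. Lett. 70 (1993) 2968.

\bibitem{Nishimori93}
H. Nishimori, J. Phys. Soc. Jpn. 62 (1993) 2973.

\bibitem{Sourlas94}
N. Sourlas, Europhys. Lett. 25 (1994) 159.

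\bibitem{Iba}
Y. Iba, The Nishimori line and Bayesian statistics, J. Phys. A 32 (1999) 3875.

\bibitem{source}
H. Nishimori, Complex and non-complex phase structures in models of spin glasses
and information processing, arXiv:cond-mat/0201121.

\bibitem{Nishimori02}
H. Nishimori, Derivatives and inequalities for order parameters in the Ising spin
glass, arXiv:cond-mat/0206438.

\bibitem{MNC}
S. Morita, H. Nishimori, P. Contucci, Griffiths inequalities for the Gaussian spin
glass, J. Phys. A 37 (2004) L203.

\bibitem{Kitatani}
H. Kitatani, Griffiths inequalities for Ising spin glasses on the Nishimori line,
arXiv:0811.0423.

\bibitem{CU}
P. Contucci, F. Unguendoli, Correlation inequalities for spin glass in one
dimension, arXiv:0712.3868.

\bibitem{OO}
M. Okuyama, M. Ohzeki, Some inequalities for correlation functions of Ising models
with quenched randomness, arXiv:2004.05832.

\bibitem{Chancellor}
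N. Chancellor, S. Szoke, W. Vinci, G. Aeppli, P. A. Warburton, Maximum-entropy
inference with a programmable annealer, arXiv:1506.08140.

\bibitem{Pei}
Y. R. Pei, Vertical and reentrant ferromagnetic boundaries below the Nishimori
point, arXiv:2609.37479.

\bibitem{Syozi}
I. Syozi, Prog. Theor. Phys. 39 (1968) 1367.

\bibitem{MS}
E. F. Moore, C. E. Shannon, J. Franklin Inst. 262 (1956) 191.

\bibitem{Ginibre}
J. Ginibre, Commun. Math. Phys. 16 (1970) 310.

\bibitem{Fisher}
M. E. Fisher, Phys. Rev. 162 (1967) 480.

\bibitem{HM}
T. Horiguchi, T. Morita, J. Phys. A 15 (1982) L75.

\end{thebibliography}

\end{document}
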